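\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\phat}[1][p]{^{\wedge}_{#1}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\CP}{\mathbb{C}P}
\let\sma\wedge
\DeclareMathOperator{\holim}{holim}
\DeclareMathOperator{\hoeq}{hoeq}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}

\begin{document}

\title{Chromatic convergence for $TC$ by a parity argument}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Blumberg, Mandell, and Yuan that
$TC(\mathbb{S}^{\wedge}_{p})^{\wedge}_{p}$ is the homotopy limit of the
spectra $TC(L_{n}(\mathbb{S}^{\wedge}_{p}))^{\wedge}_{p}$.
\end{abstract}

\maketitle

\section{Introduction}

The Chromatic Convergence Theorem of Hopkins and
Ravenel~\cite[7.5.7]{Rav92} recovers the $p$-local sphere spectrum from
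its localizations $L_{n}\bS$. Waldhausen~\cite{Wal} conjectured that the
algebraic $K$-theory of the $p$-local sphere can likewise be recovered
from the $K$-theory of its chromatic localizations. McClure and
Staffeldt~\cite{MS} proved this with the localizations replaced by their
connective covers, but the conjecture itself remains open; see
Ko~\cite{Ko} for a recent account. For topological cyclic homology,
Blumberg, Mandell, and Yuan obtained the following result.

\begin{thm}[Blumberg-Mandell-Yuan~{\cite[1.1]{BMY}}]\label{main}
For $A=\bS\phat$, $\bS_{(p)}$, or $\bS$, the map
\[
TC(A)\phat\longrightarrow \holim_{n} TC(L_{n}A)\phat
\]
is a weak equivalence, as is the corresponding map for $TC(-;p)\phat$.
\end{thm}

Since $L_{n}A$ is not bounded below in general, the classic constructions
of $TC$ \cite{BHM,DGM} need not agree with those of
Nikolaus-Scholze~\cite{NS}, and the theorem is asserted for both. In this
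paper we give a simpler proof, which also shows that for $\bS\phat$ and
$\bS_{(p)}$ there is no need to complete $TC$.

\begin{thm}\label{main:int}
Let $A$ be a ring spectrum whose unit $\bS\to A$ is a $p$-equivalence.
In both the classic and the Nikolaus-Scholze settings, the maps
\[
TC(A)\longrightarrow \holim_{n} TC(L_{n}A),\qquad
TC(A;p)\longrightarrow \holim_{n} TC(L_{n}A;p)
\]
are $p$-equivalences. If $A$ is $p$-local, they are weak equivalences.
\end{thm}

Theorem~\ref{main} follows because $p$-completion commutes with homotopy
limits.

The argument in~\cite{BMY} passes through homotopy orbits to reduce to
chromatic convergence for $\Sigma^{\infty}_{+}BC_{p^{k}}$. This is deduced
from Barthel's convergence theorem for connective spectra of finite
projective $BP$-dimension~\cite[3.8]{Bar}, together with an extension to
$C_{p^{k}}$ of the Johnson-Wilson calculation of
$BP_{*}BC_{p}$~\cite{JW}. Separate comparison results then lead from
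$\bS_{(p)}$ to $\bS\phat$ and from $TC(-;p)$ to $TC$.

We keep the reduction to homotopy orbits (Section~\ref{sec:orbits}) and
replace the rest with a parity count (Section~\ref{sec:parity}). The fiber
$\Gamma_{n}$ of $\bS_{(p)}\to L_{n}\bS$ has $MU$-homology only in degrees
congruent to $n+1$ modulo~$2$, and a tower whose homotopy groups are
alternately even and odd has trivial homotopy limit. Smashing with a
complex of even cells does not disturb this pattern, and
$\Sigma^{\infty}_{+}BC_{m}$ is the fiber of a map between two such
complexes. We therefore use no projective resolutions, calculate no
homology of $BC_{m}$, and quote no form of chromatic convergence. The
comparison results also drop out, because $\Gamma_{n}$ is $p$-torsion and
all $m$ are treated at once. The only chromatic inputs are the Smash
Product Theorem and Ravenel's calculation of $L_{n}BP$. Each concerns one
height at a time, and both are already used to prove chromatic convergence
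for the sphere.

The idea of playing the Adams-Novikov tower against the chromatic tower is
due to Hopkins and Ravenel~\cite[Ch.~8]{Rav92}; see also Lurie's
exposition~\cite[Lectures~32--33]{Lur} and the algebraic version of
Barthel-Heard~\cite[\S7]{BH}. Proposition~\ref{prop:parity} below is a
special case of Barthel's theorem, and our point is that parity reduces its
proof to an interchange of two limits. The circle bundle used in
Corollary~\ref{cor:BC} is a standard tool, and we claim no priority for
applying it here: Behrens-Carlisle~\cite{BC} report an unpublished proof by
Hahn of chromatic convergence for the classifying spaces of all finite
abelian $p$-groups. We do not treat the companion result for connective
covers~\cite[1.2]{BMY}, which is proved there by a different method.

\subsection*{Conventions}
We work in the $\infty$-category of spectra, and ring spectra are
associative. We fix a prime $p$, write $L_{n}$ for localization at the
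Johnson-Wilson theory $E(n)$ for $n\geq 0$, and let $\ell$ range over all
primes. A \emph{$p$-equivalence} is a map that is a weak equivalence
modulo~$p$, or equivalently, one on whose cofiber $p$ acts invertibly. A
full subcategory of spectra is \emph{thick} if it is closed under fibers,
cofibers, and retracts. The circle group is $\bT$, and $C_{m}$ is its
subgroup of order $m$.

\section{$TC$ of a tower and its homotopy orbits}
\label{sec:orbits}

In this section, we recall enough about the four constructions of $TC$ to
see that each is assembled from homotopy orbits by cofibers and homotopy
limits. The resulting Proposition~\ref{prop:orbits} is a uniform version
of the reduction made in~\cite[\S4]{BMY}.

A classic cyclotomic spectrum $X$ has genuine fixed point spectra, related
by maps $R,F\colon X^{C_{\ell^{k}}}\to X^{C_{\ell^{k-1}}}$. By
Hesselholt-Madsen~\cite[2.2]{HM}, there is a natural cofiber sequence
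\begin{equation}\label{eq:fund}
X_{hC_{\ell^{k}}}\longrightarrow X^{C_{\ell^{k}}}
\xrightarrow{\ R\ } X^{C_{\ell^{k-1}}}.
\end{equation}
The classic definitions~\cite{BHM}, \cite[Ch.~6]{DGM} are
\[
TC(X;\ell)=\holim_{k}\hoeq\bigl(X^{C_{\ell^{k}}}\rightrightarrows
X^{C_{\ell^{k-1}}}\bigr)
\]
and, for $TC(X)$, the homotopy pullback of
\[
\prod_{\ell}TC(X;\ell)\phat[\ell]\longrightarrow
\prod_{\ell}\bigl(\holim_{k}X^{hC_{\ell^{k}}}\bigr)\phat[\ell]
\longleftarrow X^{h\bT}.
\]

A Nikolaus-Scholze cyclotomic spectrum is a spectrum $X$ with $\bT$-action
and equivariant maps $X\to X^{tC_{\ell}}$. Here the Tate construction is
defined by the natural cofiber sequence
\begin{equation}\label{eq:norm}
X_{hC_{\ell}}\longrightarrow X^{hC_{\ell}}\longrightarrow X^{tC_{\ell}}
\end{equation}
and carries the residual action of $\bT/C_{\ell}\cong\bT$. In this
setting~\cite[II.1.8--9]{NS},
\begin{align*}
TC(X)&=\hoeq\Bigl(X^{h\bT}\rightrightarrows
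\prod_{\ell}(X^{tC_{\ell}})^{h\bT}\Bigr),\\
TC(X;p)&=\hoeq\Bigl(X^{hC_{p^{\infty}}}\rightrightarrows
(X^{tC_{p}})^{hC_{p^{\infty}}}\Bigr).
\end{align*}
All the maps in these definitions are natural in $X$, and nothing else
about them will matter.

\begin{prop}\label{prop:orbits}
In either setting, let $\{X_{n}\}$ be a tower of cyclotomic spectra under
a cyclotomic spectrum $X$. If
\[
X_{hC_{m}}\longrightarrow \holim_{n}\,(X_{n})_{hC_{m}}
\]
is a weak equivalence (resp., a $p$-equivalence) for every $m\geq 1$, then
so are the maps $TC(X)\to\holim_{n}TC(X_{n})$ and
$TC(X;p)\to\holim_{n}TC(X_{n};p)$.
\end{prop}

\begin{proof}
Call a functor $T$ from cyclotomic spectra to spectra \emph{convergent} if
$T(X)\to\holim_{n}T(X_{n})$ is a weak equivalence (resp., a
$p$-equivalence). Both $\holim_{n}$ and reduction modulo $p$ preserve
homotopy limits and cofiber sequences. Hence convergent functors are
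closed under homotopy limits and satisfy two-out-of-three in cofiber
sequences. In particular, they are closed under homotopy fixed points and
under the completions $T\phat[\ell]=\holim_{j}T/\ell^{j}$.

The functors $(-)_{hC_{m}}$ are convergent by hypothesis, including the
underlying spectrum functor when $m=1$. It follows that $(-)^{tC_{\ell}}$
is convergent by~\eqref{eq:norm}, and that in the classic setting
$(-)^{C_{\ell^{k}}}$ is convergent by~\eqref{eq:fund} and induction
on~$k$. Each definition above is built from these functors by homotopy
limits and completions.
\end{proof}

For a ring spectrum $A$, the spectra $TC(A)$ and $TC(A;p)$ are obtained by
taking $X=THH(A)$. In both settings, the underlying spectrum with
$\bT$-action of $THH(A)$ is the cyclic bar construction, the realization
of $[q]\mapsto A^{\sma(q+1)}$; see~\cite[Ch.~III]{NS}. In particular,
$THH(\bS)$ is $\bS$ with the trivial action.

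\section{The parity of the chromatic tower and $TC(\bS\phat)$}
\label{sec:parity}

In this section, we prove Theorem~\ref{main:int}. Let $\Gamma_{n}$ be the
fiber of $\bS_{(p)}\to L_{n}\bS$; these spectra form a tower. We use the
following two results. The first is the Smash Product Theorem in the form
in which it is proved (see also~\cite[\S5]{HS}), with modules understood
up to homotopy.

\begin{thm}[Hopkins-Ravenel~{\cite[7.5.6 and Ch.~8]{Rav92}}]
\label{thm:smash}
For every spectrum $Z$, the map $Z\to L_{n}\bS\sma Z$ is an
$L_{n}$-localization. Moreover, $L_{n}\bS$ belongs to the thick
subcategory generated by the $MU$-module spectra.
\end{thm}

\begin{thm}[Ravenel~{\cite[\S6]{Rav84}, \cite[\S8.1]{Rav92}}]
\label{thm:BP}
The homotopy of the fiber of $BP\to L_{n}BP$ is
$\Sigma^{-n-1}BP_{*}/(p^{\infty},v_{1}^{\infty},\dotsc,v_{n}^{\infty})$.
\end{thm}

By Theorem~\ref{thm:smash}, this fiber is $BP\sma\Gamma_{n}$. Since
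$\Gamma_{n}$ is $p$-local and $MU_{(p)}$ is a wedge of even suspensions of
$BP$, we conclude that
\begin{equation}\label{eq:parity}
\pi_{q}(MU\sma\Gamma_{n})=0\quad\text{when } q\equiv n \pmod 2.
\end{equation}
This is all that we need from Theorem~\ref{thm:BP}.

\begin{prop}\label{prop:parity}
Let $W$ be a CW spectrum whose cells have even dimensions, bounded below.
Then $\holim_{n}(\Gamma_{n}\sma W)\simeq *$.
\end{prop}

\begin{proof}
Let $I$ be the fiber of the unit $\bS\to MU$ and put $W_{s}=I^{\sma s}\sma
W$. The map $I\to\bS$ makes these into a tower, with $W_{0}=W$ and cofiber
sequences
\[
W_{s+1}\longrightarrow W_{s}\longrightarrow MU\sma W_{s}.
\]
Apart from the unit cell, the cells of $MU$ have positive even dimension,
so the cells of $I$ have positive odd dimension. Thus the cells of $W_{s}$
all have the parity of $s$, and the connectivity of $W_{s}$ tends to
infinity with $s$. We evaluate $\holim_{n,s}(\Gamma_{n}\sma W_{s})$ in
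both orders.

First fix $s$. By~\eqref{eq:parity} and induction over the skeleta of
$W_{s}$, the group $\pi_{q}(\Gamma_{n}\sma MU\sma W_{s})$ is zero when
$q\equiv n+s \pmod 2$. For each $q$, every second term of this tower of
groups is therefore zero, and the Milnor sequence gives
$\holim_{n}(\Gamma_{n}\sma MU\sma W_{s})\simeq *$. Hence all the maps
\[
\holim_{n}(\Gamma_{n}\sma W_{s+1})\longrightarrow
\holim_{n}(\Gamma_{n}\sma W_{s})
\]
are weak equivalences, and the double limit is
$\holim_{n}(\Gamma_{n}\sma W)$.

Now fix $n$. The spectra $Y$ with $\holim_{s}(Y\sma W_{s})\simeq *$ form a
thick subcategory. It contains $\bS_{(p)}$ by connectivity. It contains
every $MU$-module $M$: the action splits $M\to MU\sma M$, so $I\sma M\to
M$ is null, and hence so is each map $M\sma W_{s+1}\to M\sma W_{s}$. By
Theorem~\ref{thm:smash} it contains $L_{n}\bS$, and so it contains
$\Gamma_{n}$. The double limit is therefore trivial.
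\end{proof}

\begin{cor}\label{cor:BC}
For every $m\geq 1$,
$\holim_{n}(\Gamma_{n}\sma\Sigma^{\infty}_{+}BC_{m})\simeq *$.
\end{cor}

\begin{proof}
The space $BC_{m}=E\bT/C_{m}$ is the unit circle bundle of the $m$th power
of the tautological line bundle on $\CP^{\infty}=E\bT/\bT$. Writing
$T_{m}$ for the Thom space of this power, we have a cofiber sequence
\[
\Sigma^{\infty}_{+}BC_{m}\longrightarrow
\Sigma^{\infty}_{+}\CP^{\infty}\longrightarrow \Sigma^{\infty}T_{m}.
\]
Proposition~\ref{prop:parity} applies to the second and third terms.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:int}]
Fix $m\geq 1$ and put
\[
Z=THH(A)_{hC_{m}},\qquad Z_{n}=THH(L_{n}A)_{hC_{m}}.
\]
These spectra are built from $A$ and $L_{n}A$ by smash powers and homotopy
colimits. By Theorem~\ref{thm:smash}, both operations preserve
$L_{n}$-localization maps, so $Z\to Z_{n}$ is an $L_{n}$-localization. The
weak equivalences $Z_{n}\to L_{n}\bS\sma Z_{n}\leftarrow L_{n}\bS\sma Z$
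are natural in $n$, and they identify $Z\to\holim_{n}Z_{n}$ with the
composite
\begin{equation}\label{eq:comp}
Z\longrightarrow \bS_{(p)}\sma Z\longrightarrow
\holim_{n}(L_{n}\bS\sma Z).
\end{equation}
The first map is a $p$-equivalence, and it is a weak equivalence if $A$ is
$p$-local. The second has fiber $\holim_{n}(\Gamma_{n}\sma Z)$.

Smash powers and homotopy colimits also preserve $p$-equivalences, so the
unit of $A$ induces a $p$-equivalence
\[
\Sigma^{\infty}_{+}BC_{m}\simeq THH(\bS)_{hC_{m}}\longrightarrow Z.
\]
As $\Gamma_{n}$ is $p$-local and rationally trivial, we have
$\Gamma_{n}[1/p]\simeq *$. Smashing with $\Gamma_{n}$ therefore turns
$p$-equivalences into weak equivalences, and Corollary~\ref{cor:BC} gives
\[
\holim_{n}(\Gamma_{n}\sma Z)\simeq
\holim_{n}(\Gamma_{n}\sma\Sigma^{\infty}_{+}BC_{m})\simeq *.
\]
Thus \eqref{eq:comp} is a $p$-equivalence, and a weak equivalence if $A$
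is $p$-local. Since $m$ was arbitrary, Proposition~\ref{prop:orbits}
applies to $X=THH(A)$ and $X_{n}=THH(L_{n}A)$ and proves the theorem.
\end{proof}

\end{document}
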